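\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Homotopy four-spheres and smooth linearization\\[1ex] for polynomial sinks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every smooth homotopy four-sphere is a Lyapunov level set of a globally asymptotically stable {\it polynomial} vector field on \(\R^5\) with integer coefficients. The earlier realizations were smooth or Gevrey, and it was asked whether analyticity at the equilibrium forces a standard level set. Our result shows that it imposes no restriction. Hence all analytic sinks in \(\R^5\) are smoothly linearizable away from the equilibrium if and only if the smooth four-dimensional Poincar\'e conjecture holds, and any exotic four-sphere gives a polynomial counterexample. We also realize every Schoenflies ball as a trapping domain of a polynomial sink in \(\R^4\). Both results follow from a realization theorem for fibrations of \(S^{n-1}\times S^1\) over the circle. Its proof brings a radially periodic vector field to a normal form in which the periodic dependence is carried by finitely many rotating balls. These rotations are then produced by rational terms.

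\medskip\noindent{\it Keywords:} Asymptotic stability; polynomial vector field; Lyapunov function; smooth linearization; homotopy four-sphere; Schoenflies ball.

\medskip\noindent{\it 2020 Mathematics Subject Classification:} 34D23; 34C20; 37C15; 57R60.
\end{abstract}

\section{Introduction}

An asymptotically stable equilibrium has a very simple phase portrait, even when its linear part is degenerate. A continuous change of coordinates always transforms the system into \(\dot x=-x\). Such a change is usually not differentiable at the equilibrium, but one may ask for smoothness everywhere else. This paper deals with that question for analytic and polynomial systems
\begin{equation}\label{sys}
\dot x=X(x),\qquad x\in\R^n,\qquad X(0)=0 .
\end{equation}

We call \eqref{sys} a {\it sink} when the origin is asymptotically stable. A {\it trapping domain} is a compact neighborhood of the origin in the basin of attraction, with a smooth boundary along which \(X\) points strictly inward. The flow identifies the boundaries of any two trapping domains. Their common diffeomorphism type is the {\it section} of the sink. Wilson \cite{Wilson} proved that the section is a homotopy sphere.

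\begin{defn}
A sink with flow \(\Phi_t\) has {\it property} (L) if there is a homeomorphism \(h\) from a positively invariant neighborhood of the origin onto the open unit ball such that \(h(0)=0\), \(h\) is a \(C^\infty\) diffeomorphism off the origin, and \(h\circ\Phi_t=e^{-t}h\) for \(t\geq0\).
\end{defn}

Property (L) holds if and only if the section is diffeomorphic to \(S^{n-1}\); see \cite[Lemma 3.1]{Gasanov}. Building on Gr\"une, Sontag and Wirth \cite{GSW}, Kvalheim and Sontag \cite{KS} established it for all smooth sinks with \(n\neq5\). For \(n=5\) they used a theorem of Hirsch \cite{Hirsch} to realize any homotopy four-sphere as the section of a \(C^\infty\) sink. Gasanov \cite[Theorem 2.3]{Gasanov} refined this to vector fields lying in every Gevrey class of order greater than one. He obtained a similar realization in \(\R^4\) for {\it Schoenflies balls}, that is, for the closures of the complementary components of smoothly embedded three-spheres in \(S^4\). His vector fields are flat at the equilibrium.

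The known results for analytic sinks point in the opposite direction. An analytic sink in \(\R^5\) with an invertible linear part has a standard section \cite[Theorem 2.2]{Gasanov}, and further sufficient conditions are given in \cite{Gasanov,Gasanov2}. It is asked in \cite[Section 11.1]{Gasanov} whether an analytic sink with a singular linear part must also have a standard section. We determine all the sections that occur.

\begin{thm}\label{ThmA}
Every smooth homotopy four-sphere is the section of a globally asymptotically stable polynomial vector field on \(\R^5\) with integer coefficients.
\end{thm}

\begin{cor}\label{CorA}
The following statements are equivalent.
\begin{itemize}
\item[I.] Every smooth homotopy four-sphere is diffeomorphic to \(S^4\).
\item[II.] Every analytic sink in \(\R^5\) has property {\rm(L)}.
\item[III.] Every globally asymptotically stable polynomial vector field on \(\R^5\) with integer coefficients has property {\rm(L)}.
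\end{itemize}
\end{cor}

Exotic four-spheres have recently been proposed; see \cite{Cond} and the comments after \cite[Corollary 2.4]{Gasanov}. Our proofs do not use them. By Theorem \ref{ThmA}, any exotic four-sphere gives a negative answer to the analytic question, already among polynomial systems. The second smooth realization has a polynomial version as well.

\begin{thm}\label{ThmB}
Every Schoenflies ball \(\Delta\) is diffeomorphic to a trapping domain of a globally asymptotically stable polynomial vector field on \(\R^4\) with integer coefficients. The double of \(\Delta\) is the section of such a field on \(\R^5\) with linear part \({\rm diag}(0,0,0,0,-1)\).
\end{thm}

The difficulty is that a section has to be reproduced at every scale near the origin, whereas polynomial approximation controls only a compact range of scales. We view the punctured space as \(S^{n-1}\times\R\), with a radial coordinate \(s\), and start from a vector field periodic in \(s\). A rational vector field cannot oscillate in this way. It can, however, rotate the orbits through an angle proportional to \(s\) while they cross a thin layer. The reason is that the step function \(\arccot(f/\delta)\) has a rational differential. Our main task is to reduce all the periodic dependence to rotations of this kind.

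The reduction uses two classical devices. One is the correction of a Lyapunov function by a primitive of an oscillating term, as in averaging theory \cite{SVM}. The other is a fast circular oscillation that produces motion along a Lie bracket. It is a form of Nash's twist \cite{Nash} and is familiar in nonholonomic control \cite{SL}.

Section \ref{sec2} introduces the periodic setting. In section \ref{sec3} we move the vector field into a field of half-spaces independent of \(s\). Section \ref{sec4} derives the normal form with rotating balls, and section \ref{sec5} converts it into a polynomial system. The results stated above are deduced in section \ref{sec6}.

\section{Periodic Lyapunov pairs}\label{sec2}

Throughout, \(n=m+1\geq4\) and \(\T:=\R/2\pi\Z\). All maps are \(C^\infty\) unless stated otherwise. Write \(x=(\bar x,x_n)\in\R^m\times\R\). The coordinates \(y=\bar x/x_n\) identify \(\R^m\) with an affine chart of \(\RP^m\), and also with each of the open hemispheres \(\pm x_n>0\) of \(S^m\). Let
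\[
M:=\R^m\times\T,\qquad y=(y_1,y'),\qquad \p_1:=\p/\p y_1,\qquad L_*:=s-y_1,
\]
where \(s\) is the coordinate on \(\T\).

\begin{defn}
A submersion \(L:M\to\T\) is {\it admissible} if \(L=L_*\) outside a compact set. We write \(L\sim L'\) if \(L\) and \(L'\) are joined by a path of submersions equal to \(L_*\) outside a common compact set. A {\it Lyapunov pair} \((Y,L)\) consists of an admissible \(L\) and a vector field \(Y\) on \(M\) such that \(dL(Y)<0\) everywhere and \(Y=\p_1\) outside a compact set.
\end{defn}

By a {\it fibration} we mean a submersion \(\ell:S^m\times\T\to\T\) homotopic to the projection. Its lift \(\tilde\ell:S^m\times\R\to\R\) differs from \(s\) by a bounded function, so it is a proper submersion. The level sets of \(\tilde\ell\) are the {\it lifted fibres}. By Ehresmann's theorem they are mutually isotopic, and their isotopy class is constant along a path of fibrations.

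\begin{lem}\label{prep}
Without changing the isotopy class of its lifted fibres, any fibration can be replaced by a fibration \(\ell\) with the following properties. First, \(\ell=s\) outside a compact subset of \(M\), where \(\R^m\) is the upper hemisphere. Second, \(d\ell\) is homotopic to \(ds\) on \(M\) through nowhere zero one-forms equal to \(ds\) outside a common compact set.
\end{lem}

\begin{proof}
The bundle \(\ell\) has connected fibres, so it has a section \(\T\to S^m\times\T\). This embedded circle is homotopic to the vertical circle over the south pole. Since \(m+1\geq4\), the two are isotopic. After an ambient isotopy we thus have \(\ell=s\) on the vertical circle. In a thin tube around it, \(\ell=s+g\) with \(1+\p_sg>0\). Let \(\chi:S^m\to[0,1]\) be supported in the base of the tube and equal to one near the pole. The path \(s+(1-\tau\chi)g\), \(0\leq\tau\leq1\), consists of fibrations and makes \(\ell=s\) over a disc around the pole. An isotopy of \(S^m\) enlarges this disc beyond the equator. This gives the first property.

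The direction of \(d\ell\) now defines a map \(M\to S^m\) which is constant outside a compact set. We regard it as a loop in \(\Omega^mS^m\). Let \(d\) be its degree on \(\R^m\times\{0\}\). For large \(c\), the compact manifold
\[
U:=\{s\geq-1,\ \tilde\ell\leq c\}
\]
is a deformation retract of \(S^m\times\R\). Take a vector field on \(U\) which equals \(\nabla\tilde\ell\) for \(s\geq0\), and equals \(\p_s\) at \(s=-1\) and over the complement of a large ball in \(\R^m\). Its total index is \(\pm d\). By the Poincar\'e--Hopf formula, this index is the difference of the Euler characteristics of \(U\) and \(S^m\). Hence \(d=0\).

The degree zero component of \(\Omega^mS^m\) has fundamental group \(\pi_{m+1}(S^m)=\Z/2\). Replace \(\tilde\ell(\cdot,s)\) by \(\frac12\tilde\ell(\cdot,2s)\). The lifted fibres change by an isotopy. Up to homotopy, the loop is now traversed twice, so it is contractible.
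\end{proof}

\section{Time rescaling, layers and positivity}\label{sec3}

Consider the one-form
\[
\alpha:=dy_1+y_2\,dy_3 .
\]
It is independent of \(s\) and nonintegrable. Our goal in this section is a Lyapunov pair with \(\alpha(Y)>0\). A {\it cylinder} means the image of a closed interval times a closed round ball under an affine isomorphism. On \(M\) we only use small cylinders, which lie in affine charts.

The first lemma concentrates the difference of two vector fields in disjoint thin layers.

\begin{lem}\label{layers}
Let \((Y,L)\) be a Lyapunov pair, and let \(v\) be a vector field equal to \(\p_1\) outside a compact set. Suppose that \(\eta(Y)>0\) and \(\eta(v)>0\) for a one-form \(\eta\).
\begin{itemize}
\item[I.] For every \(\eps>0\) there are a Lyapunov pair \((Y',L')\) with \(L'\sim L\), finitely many disjoint cylinders \(Q_j\) of diameter less than \(\eps\), and affine functions \(\phi_j\), such that \(Y'-v\) is supported in \(\bigcup\Int Q_j\) and
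\[
d\phi_j(Y')=d\phi_j(v)>0\quad\hbox{on }Q_j .
\]
The cylinders lie in a compact set independent of \(\eps\).
\item[II.] If \(\eta=\alpha\) and \(v=\p_1\), the cylinders can be replaced by disjoint sets \(Q_j\times\T\), where
\[
Q_j=\{\phi_j\in I_j,\ y'\in D_j\}\subset\R^m .
\]
Here \(I_j\) is a compact interval, \(D_j\) is a closed round ball, and \(\phi_j-y_1\) is an affine function of \(y'\) with rational coefficients.
\end{itemize}
\end{lem}

\begin{proof}
Apply the time rescaling \(Y\mapsto(\eta(v)/\eta(Y))Y\) and divide \(\eta\) by \(\eta(v)\). Then \(\eta(Y)=\eta(v)=1\). The field \(w:=Y-v\) has compact support and \(\eta(w)=0\). All constants below are independent of a small parameter \(\rho>0\).

A grid of mesh comparable to \(\rho\) gives points \(p_i\) near the support of \(w\) and functions \(\chi_i\geq0\) with the following properties. Each \(\chi_i\) is supported in the open \(\rho\)-ball about \(p_i\), \(|d\chi_i|=O(1/\rho)\), and \(\sum\chi_i=1\) on the support of \(w\). Let \(\phi_i\) be the affine function with \(\phi_i(p_i)=0\) and \(d\phi_i=\eta(p_i)\). Let \(\pi_i\) be the orthogonal projection onto \(v(p_i)^\perp\). For a fixed large \(C\), the cylinder
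\[
P_i:=\{p:\ |\phi_i(p)|\leq C\rho,\ |\pi_i(p-p_i)|\leq\rho\}
\]
contains that ball and has diameter \(O(\rho)\). It therefore meets at most \(N\) other cylinders, where \(N\geq1\) is independent of \(\rho\). On \(P_i\) we have \(d\phi_i=\eta+O(\rho)\). Define
\[
w_i:=\chi_i\Big(w-\frac{d\phi_i(w)}{d\phi_i(v)}\,v\Big).
\]
These fields are bounded, their first derivatives are \(O(1/\rho)\), and
\begin{equation}\label{wi}
d\phi_i(w_i)=0,\qquad \eta(w_i)=O(\rho),\qquad \sum w_i=w+O(\rho).
\end{equation}

Put \(h:=\rho^{3/2}\). The oscillation of \((\phi_i-\phi_j)/h\) on the convex set \(P_i\cap P_j\) is \(O(\rho^{1/2})\). We successively choose \(c_i\in[0,1)\) so that the phases \(\vartheta_i:=\phi_i/h+c_i\) satisfy
\[
\dist(\vartheta_i-\vartheta_j,\Z)>\frac1{4N}\quad\hbox{on }P_i\cap P_j,\quad i\neq j .
\]
This is possible because each earlier neighbor excludes a set of values of \(c_i\) of measure at most \(1/(2N)+O(\rho^{1/2})\). Consequently the sets
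\[
P_i\cap\{|\vartheta_i-k|\leq1/(8N)\},\qquad k\in\Z,
\]
are pairwise disjoint. Those with nonempty interior are the required cylinders.

Let \(\beta\geq0\) be one-periodic, of mean one, and supported where \(\dist(\cdot,\Z)<1/(8N)\). Let \(b\) be a periodic primitive of \(\beta-1\). For \(0\leq\tau\leq1\) define
\[
Y_\tau:=v+\sum\big(1+\tau b'(\vartheta_i)\big)w_i,\qquad
L_\tau:=L-\tau h\sum b(\vartheta_i)\,dL(w_i).
\]
At most \(N+1\) terms of each sum are nonzero at any point. By \eqref{wi}, \(\eta(Y_\tau)=1+O(\rho)\). Hence \(d\phi_i(Y_\tau)=1+O(\rho)\) on \(P_i\), and
\begin{align*}
dL_\tau(Y_\tau)&=dL(v)+\sum\big(1+\tau b'(\vartheta_i)-\tau b'(\vartheta_i)\,d\phi_i(Y_\tau)\big)dL(w_i)+O(h/\rho)\\
&=dL(Y)+O(\rho^{1/2}).
\end{align*}
Nothing changes outside a fixed compact set. Thus every \((Y_\tau,L_\tau)\) is a Lyapunov pair for small \(\rho\), and \(\tau=1\) gives part I.

For part II, choose rational points \(p_i\) in \(\R^m\), and take \(\chi_i\), \(\phi_i\) and \(P_i\) independent of \(s\). Since \(\alpha\) and \(\p_1\) come from \(\R^m\), all the estimates remain valid.
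\end{proof}

Inside a layer, nonintegrability allows us to increase the value of a one-form on the vector field.

\begin{lem}\label{twist}
Let \(Q\) be a cylinder with affine coordinates \(z_1,\ldots,z_n\), and let \(\eta=dz_1+z_2\,dz_3\). Suppose that \(dz_4(Y)>0\) on \(Q\) and \(\eta(Y)>0\) on \(\p Q\). Then there is a diffeomorphism \(\Psi\), isotopic to the identity with support in \(\Int Q\), such that \(\eta(\Psi_*Y)>0\) on \(Q\).
\end{lem}

\begin{proof}
Choose \(\chi\in C_c^\infty(\Int Q)\) with \(\eta(Y)+\frac12\chi^2dz_4(Y)>0\) on \(Q\). Put \(t:=z_4/\eps^2\). Let \(\Psi\) fix \(z_4,\ldots,z_n\) and send \((z_1,z_2,z_3)\) to
\[
\Big(z_1-\eps\chi z_2\sin t-\tfrac14\eps^2\chi^2\sin2t,\quad z_2+\eps\chi\cos t,\quad z_3+\eps\chi\sin t\Big).
\]
For fixed \(z_4,\ldots,z_n\), this map is \(O(\eps)\)-close to the identity in \(C^1\). So for small \(\eps\) the straight path from the identity to \(\Psi\) consists of diffeomorphisms. In \(\Psi^*\eta\), the terms obtained by differentiating \(t\) add up to
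\[
\eps^2\chi^2\big(\cos^2t-\tfrac12\cos2t\big)\,dt=\tfrac12\chi^2dz_4 .
\]
Therefore \(\Psi^*\eta=\eta+\frac12\chi^2dz_4+O(\eps)\), which is positive on \(Y\).
\end{proof}

\begin{prop}\label{positive}
Let \(L\) be admissible. Suppose that \(dL\) is homotopic to \(dL_*\) through nowhere zero one-forms equal to \(dL_*\) outside a common compact set. Then there is a Lyapunov pair \((Y,L')\) with \(L'\sim L\) and \(\alpha(Y)>0\).
\end{prop}

\begin{proof}
Subdividing the homotopy, we obtain nowhere zero forms
\[
\eta_0=-dL,\quad\eta_1,\ \ldots,\quad\eta_{J-1}=dy_1-ds,\quad\eta_J=\alpha
\]
such that consecutive forms make an angle less than \(\pi/2\) at every point. For \(k<J\) we have \(\eta_k=dy_1-ds\) outside a compact set.

We inductively construct Lyapunov pairs \((Y_k,L_k)\), with \(L_k\sim L\), and forms \(\hat\eta_k\) with \(\hat\eta_k(Y_k)>0\). The form \(\hat\eta_k\) will equal \(\eta_k\) outside a compact set and make an angle less than \(\pi/2\) with it. At the last step we will have \(\hat\eta_J=\alpha\). For \(k=0\), take \(L_0=L\) and \(\hat\eta_0=\eta_0\), and obtain \(Y_0\) from a partition of unity.

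Assume that step \(k\) is done. The forms \(\hat\eta_k\) and \(\eta_{k+1}\) are nowhere opposite. Hence both are positive on some vector field \(v\), which we take equal to \(\p_1\) outside a compact set. Apply part I of Lemma \ref{layers} with \(\hat\eta_k\), \(v\) and a small \(\eps\). This gives \((Y',L')\), \(Q_j\) and \(\phi_j\).

Suppose first that \(k+1<J\). Near \(Q_j\), the form \(\eta_{k+1}\) is within \(O(\eps)\) of a constant form \(dz_1\), which we choose linearly independent of \(d\phi_j\). Complete \(z_1\) and \(z_4:=\phi_j\) to affine coordinates, scaling \(z_2\) so that \(|z_2\,dz_3|<\eps\) near \(Q_j\). Cutoff functions in disjoint neighborhoods of the cylinders give a form
\[
\hat\eta_{k+1}=\eta_{k+1}+O(\eps)
\]
that equals \(dz_1+z_2\,dz_3\) on each \(Q_j\). For small \(\eps\) it satisfies the angle condition and is positive on \(v\).

If \(k+1=J\), take \(\hat\eta_J=\alpha\) and \(z_i=y_i\) for \(i\leq3\). For \(z_4\), take a small affine perturbation of \(\phi_j\) with \(dz_1,\ldots,dz_4\) independent.

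In both cases \(dz_4(Y')>0\) on \(Q_j\). Outside \(\bigcup\Int Q_j\) we have \(Y'=v\), so \(\hat\eta_{k+1}(Y')>0\) there. Apply Lemma \ref{twist} in each cylinder, and let \(\Psi\) be the product of the resulting diffeomorphisms. The pair \((\Psi_*Y',L'\circ\Psi^{-1})\) completes the induction.
\end{proof}

\section{The rotor normal form}\label{sec4}

\begin{defn}
Let \(\phi-y_1\) be an affine function of \(y'\) with rational coefficients, and use \((\phi,y')\) as coordinates on \(\R^m\). A {\it rotor} is a triple \((B,Z,\theta)\) of the following form.
\begin{itemize}
\item \(B=\{f\leq0\}\), where
\begin{equation}\label{f}
f=\Big(\frac{\phi-c_1}{r_1}\Big)^{2p}+\Big(\frac{|y'-c|}{r_2}\Big)^{2p}-1 .
\end{equation}
Here \(p\) is a positive integer, and \(c_1\), \(c\) and \(r_1,r_2>0\) are rational.
\item \(Z\) generates the rotations \(g_t\), by the angle \(t\) about \(c\), of a coordinate two-plane of the \(y'\)-space. These rotations fix \(\phi\), \(s\) and the remaining coordinates.
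\item \(\theta(s)=ks+\theta^0\), where \(k\in\Z\) and \(\theta^0\in\frac\pi2\Z\).
\end{itemize}
For a vector field \(w\) on \(M\) independent of \(s\), we denote by \(w^\theta\) the field \((g_{-t})_*w\) with \(\theta(s)\) substituted for the constant \(t\).
\end{defn}

The polynomial \(f\) has rational coefficients and a positive definite leading form. The field \(Z\) is affine with rational coefficients, and the rotations preserve both \(f\) and \(\p_1=\p_\phi\).

A construction on \(\RP^m\) appears twice on \(S^m\). To obtain only one copy of the prescribed section, we need a normal form that becomes trivial when the rotors are stopped. This is the role of the second pair below.

\begin{thm}[Rotor normal form]\label{rotor}
Let \((Y,L)\) be a Lyapunov pair with \(\alpha(Y)>0\). There are finitely many rotors \((B_j,Z_j,\theta_j)\), with disjoint \(B_j\), and a vector field \(V\) independent of \(s\), with the following properties. The support of \(V-\p_1\) lies in \(\bigcup\Int B_j\times\T\). If
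\begin{equation}\label{Vpm}
V^-:=V,\qquad
V^+:=\begin{cases}\big(V-k_j\,ds(V)Z_j\big)^{\theta_j}&\hbox{on }B_j\times\T,\\ \p_1&\hbox{elsewhere,}\end{cases}
\end{equation}
then there are Lyapunov pairs \((V^+,L^+)\) and \((V^-,L^-)\) with \(L^+\sim L\) and \(L^-\sim L_*\).
\end{thm}

\begin{proof}
By part II of Lemma \ref{layers}, we may assume that \(Y=\p_1+w\), where \(w\) is supported in the interiors of disjoint sets \(Q\times\T\). Here \(Q=\{\phi\in I,\ y'\in D\}\) and \(d\phi(w)=0\). All further changes take place inside these sets, so we treat one of them. We use the coordinates \((\phi,y',s)\), and write \(\p_2,\ldots,\p_m\) and \(\nabla'\) for the derivatives and gradient in \(y'\).

{\it Step 1. We may assume that \(\int_Dds(w)\,dy'=0\) for all \((\phi,s)\).}
Choose a compact interval \(I'\subset\Int I\) such that \(w=0\) for \(\phi\notin I'\). Let \(y'_0\) be the center of \(D\). The map
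\[
(\phi,s)\longmapsto(\p_2L,\ \p_2^2L,\ \p_2^3L)(\phi,y'_0,s)
\]
has an image of measure zero in \(\R^3\). Add to \(L\) a small cubic polynomial in \(y_2\), multiplied by a cutoff function equal to one near \(I'\times\{y'_0\}\). We can thus make this map nowhere zero on \(I'\times\T\), while keeping \(dL(Y)<0\) and the class of \(L\).

Each slice \(\{\phi\}\times\Int D\times\{s\}\) with \(\phi\in I'\) now contains a point where \(\nabla'L\neq0\). A partition of unity in \((\phi,s)\) gives a function \(\zeta\), compactly supported in \(\{\nabla'L\neq0\}\cap(\Int Q\times\T)\), whose \(y'\)-integrals equal those of \(ds(w)\). Replace \(w\) by
\[
w-\zeta\Big(\p_s-\frac{\p_sL}{|\nabla'L|^2}\nabla'L\Big).
\]
This does not change \(dL(w)\) or \(d\phi(w)\), and it makes the integrals vanish.

{\it Step 2. Decomposition into rotating terms.}
Call a vector field {\it elementary} if it has one of the forms
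\[
e=A(\phi)\,\varrho(y'-c)\,\p_i,\qquad e=A(\phi)\,(\p_i\varrho)(y'-c)\,\p_s,\qquad 2\leq i\leq m .
\]
Here \(A\in C^\infty_c(\Int I)\), the point \(c\) is rational, \(\varrho\) is radial, and \(\varrho(\cdot-c)\) is supported in a closed ball about \(c\) inside \(\Int D\). Since \(m\geq3\), the \(y'\)-space has a coordinate two-plane containing the direction \(\p_i\). Its rotations about \(c\) satisfy
\begin{equation}\label{cos}
e^\theta+e^{-\theta}=2\cos\theta(s)\,e .
\end{equation}

The field \(w\) is a uniform limit of finite sums of terms \(\cos\theta(s)\,e\). Indeed, Fej\'er approximation reduces this claim to the Fourier coefficients of \(w\) in \(s\). By Step 1 and the Poincar\'e lemma with compact supports, the \(\p_s\)-component of each coefficient is \(\sum_{i\geq2}\p_iG_i\) with \(G_i\in C_c^\infty(\Int Q)\). Every \(G\in C_c^\infty(\Int Q)\) is a \(C^1\)-limit of finite sums of functions \(A(\phi)\varrho(y'-c)\). To see this, convolve \(G\) in \(y'\) with a radial mollifier and take Riemann sums over a rational grid. Applying this to the \(G_i\) and to the other components proves the claim.

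The inequality \(dL(Y)<0\) is open, so we may assume that \(w\) is such a finite sum. To each term \(\cos\theta\,e\) associate the four couples
\begin{equation}\label{four}
(\theta,\ e/4),\quad(-\theta,\ e/4),\quad(\theta+\pi,\ -e/4),\quad(-\theta+\pi,\ -e/4),
\end{equation}
all with the same generator \(Z\). List all these couples as \((\theta_l,e_l)\), with generators \(Z_l\) and slopes \(k_l\). Put \(\hat e_l:=e_l+k_l\,ds(e_l)Z_l\). Then
\begin{equation}\label{sums}
\sum e_l^{\theta_l}=w,\qquad\sum\hat e_l=0,\qquad \hat e_l-k_l\,ds(\hat e_l)Z_l=e_l .
\end{equation}
The first identity follows from \eqref{cos}. The second holds because the first and third couples in \eqref{four} have the same slope and opposite fields, as do the second and fourth. The third uses \(ds(Z_l)=0\).

{\it Step 3. Separation of the terms.}
Choose one-periodic functions \(\beta_l\) of mean one, supported in disjoint closed proper arcs of \(\R/\Z\). Let \(b_l\) be a periodic primitive of \(\beta_l-1\). Write
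\[
w_l^+:=e_l^{\theta_l},\qquad w_l^-:=\hat e_l,\qquad L_0^+:=L,\qquad L_0^-:=L_* .
\]
For large \(\nu\) and \(0\leq\tau\leq1\), define
\[
V_\tau^\pm:=\p_1+\sum\big(1+\tau b_l'(\nu\phi)\big)w_l^\pm,\qquad
L_\tau^\pm:=L_0^\pm-\frac\tau\nu\sum b_l(\nu\phi)\,dL_0^\pm(w_l^\pm).
\]
By \eqref{sums}, \(V_0^+=Y\) and \(V_0^-=\p_1\). Since \(d\phi(V_\tau^\pm)=1\), differentiation gives
\[
dL_\tau^\pm(V_\tau^\pm)=dL_0^\pm(V_0^\pm)+O(1/\nu)<0 .
\]
Fix such a \(\nu\), and put \(V:=V_1^-\) and \(L^\pm:=L_1^\pm\).

The field \(V-\p_1=\sum\beta_l(\nu\phi)\hat e_l\) is supported in finitely many cylinders in \(\Int Q\) with disjoint \(\phi\)-intervals. Each belongs to a single index \(l\), and its base is a ball about the center of \(Z_l\). For large \(p\), each cylinder lies in the interior of a set \(\{f\leq0\}\) of the form \eqref{f} that is only slightly larger. We take these sets disjoint and inside \(\Int Q\), and equip each with its \(Z_l\) and \(\theta_l\). The last identity in \eqref{sums} shows that \(V_1^+\) is the field \(V^+\) in \eqref{Vpm}.
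\end{proof}

\section{Polynomial realization}\label{sec5}

We identify \(\R^n\setminus\{0\}\) with \(S^m\times\R\) by polar coordinates, the origin corresponding to the end \(-\infty\). Different choices of the radial coordinate give isotopic identifications.

\begin{thm}[Realization]\label{main}
Let \(n\geq4\), and let \(S\subset\R^n\setminus\{0\}\) be a lifted fibre of a fibration of \(S^{n-1}\times\T\). Then there are a polynomial vector field \(P\) on \(\R^n\) and a smooth function \(\Lambda:\R^n\setminus\{0\}\to\R\) such that
\begin{itemize}
\item[I.] \(P\) has integer coefficients, \(P(0)=0\) and \(DP(0)=0\);
\item[II.] \(d\Lambda(P)<0\), while \(\Lambda\to-\infty\) at the origin and \(\Lambda\to+\infty\) at infinity;
\item[III.] every level set of \(\Lambda\) is isotopic to \(S\) in \(\R^n\setminus\{0\}\).
\end{itemize}
In particular, the origin is globally asymptotically stable.
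\end{thm}

The proof occupies the three subsections below.

\subsection{The smooth model}

Prepare the fibration \(\ell\) by Lemma \ref{prep}. Then \(L(y,s):=\ell(y,s-y_1)\) satisfies the hypothesis of Proposition \ref{positive}. That proposition and Theorem \ref{rotor} provide rotors \((B_j,Z_j,\theta_j)\), with defining polynomials \(f_j\), and pairs \((V^\pm,L^\pm)\) with \(L^+\sim L\) and \(L^-\sim L_*\). Fix \(\gamma>0\) so small that the sets \(B_j':=\{f_j\leq2\gamma\}\) are disjoint and
\begin{equation}\label{collar}
V=V^+=\p_1\quad\hbox{where }|f_j|\leq2\gamma .
\end{equation}

Choose a ball \(D_0\) containing all the \(B_j'\), such that \(L^\pm=L_*\) outside \(D_0\times\T\). Let \(\lambda:\R^m\to[0,1]\) have compact support and equal one on \(D_0\). Let \(u\in C_c^\infty(\R^m)\) equal \(y_1\) near the support of \(\lambda\). Replace
\[
V^\pm\ \hbox{ by }\ \lambda V^\pm-(1-\lambda)\p_s,\qquad
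L^\pm(y,s)\ \hbox{ by }\ L^\pm\big(y,\,s+y_1-u(y)\big).
\]
We keep the notation \(V^\pm\), \(L^\pm\) and \(V=V^-\). Nothing changes over \(D_0\). Elsewhere \(L^\pm=s-u\) and \(dL^\pm(V^\pm)=-1\). For large \(y\) we now have \(V^\pm=-\p_s\) and \(L^\pm=s\). Hence these objects extend to \(\RP^m\times\T\).

Use the plus sign on the upper hemisphere and the minus sign on the lower one. Lifting from \(\T\) to \(\R\), we get a periodic vector field \(\mathcal V\) and a function \(\mathcal L\) on \(S^m\times\R\), with \(\mathcal L-s\) periodic. By compactness,
\begin{equation}\label{margin}
d\mathcal L(\mathcal V)\leq-c_0<0 .
\end{equation}

The level sets of \(\mathcal L\) are isotopic to \(S\). Indeed, the paths \(L^+\sim L\) and \(L^-\sim L_*\) join the fibration defined by \(\mathcal L\) to the one which equals \(\ell(y,s-u)\) on the upper hemisphere and \(s-u\) on the lower one. Scaling \(u\) to zero joins the latter to \(\ell\).

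\subsection{The rational vector field}

Call a function on \(\R^n\setminus\{0\}\) {\it regular} if it is a quotient of polynomials with rational coefficients whose denominator has no zero there. A vector field is regular if its components are. Regular functions homogeneous of degree zero are functions on \(\RP^m\). They are dense in \(C(\RP^m)\) by the Stone--Weierstrass theorem.

Let \(2p_j\) be the degree of \(f_j\), and put
\[
\omega:=\frac{x_n^2}{|x|^2}=\frac1{1+|y|^2},\qquad F_j:=\omega^{p_j}f_j,\qquad F:=\prod_jF_j .
\]
These are regular functions on \(\RP^m\). The leading form of \(f_j\) is positive definite, so the zero set of \(F_j\) in \(\RP^m\) is exactly \(\p B_j\). Hence
\[
H_j:=\frac{\prod_{i\neq j}F_i^2}{F_j^2+\prod_{i\neq j}F_i^2}
\]
is regular, and
\begin{equation}\label{H}
H_j=1+O(f_j^2),\qquad H_i=O(f_j^2)\quad(i\neq j)\qquad\hbox{on }B_j' .
\end{equation}

We choose the radial coordinate
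\[
s:=2\pi\Big(R-\frac1R\Big),\qquad R:=x_n^2+|\bar x|^2F^2 .
\]
The function \(R\) is regular, positive, and homogeneous of degree two. Thus \(x\mapsto(x/|x|,s)\) is a diffeomorphism onto \(S^m\times\R\). With \(\sigma:={\rm sign}\,x_n\), we have
\begin{equation}\label{sign}
|x_n|\leq\sqrt R\quad\hbox{everywhere},\qquad x_n=\sigma\sqrt R\,\big(1+O(f_j^2)\big)\quad\hbox{over }B_j' .
\end{equation}

Let \(E=\sum x_i\p/\p x_i\). In these coordinates,
\[
2\pi\,\p_s=\frac{E}{2(R+1/R)}
\]
is a regular field. A linear vector field \(A\) with rational coefficients induces a field on \(\RP^m\). Its lift tangent to the levels of \(s\) is \(A-(AR)E/(2R)\), which is again regular. Each \(Z_j\) is of this type, and the induced fields span every tangent space of \(\RP^m\). Since \(V\) is independent of \(s\), for each \(\eps\in(0,1)\) we can therefore choose a regular field \(W\), coming from \(\RP^m\times\R\) and independent of \(s\), with
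\[
|W-V|\leq\eps .
\]
From here on, norms refer to the product metric of \(S^m\times\R\). All implied constants are independent of \(\eps\) and of \(s\in\R\).

Define two widths,
\[
\delta_1:=\frac{\eps R^2}{(1+R^2)^2},\qquad\delta_2:=\sqrt R\,\delta_1 .
\]
The quantity \(1+|s|\) is comparable to \(R+1/R\), and \(ds=2\pi(R+1/R)\,d\log R\). Hence
\begin{equation}\label{delta}
(1+|s|)\,\delta_i=O(\eps),\qquad(1+|s|)\,\p_s\log\delta_i=O(1),\qquad i=1,2 .
\end{equation}
Our vector field is
\begin{equation}\label{X}
X:=W+\sum_jH_jC_jZ_j,\qquad
C_j:=-\frac{\theta_j(s)}{2\pi}\left(\frac{\delta_1}{f_j^2+\delta_1^2}+\frac{x_n\delta_1}{f_j^2+\delta_2^2}\right)Wf_j .
\end{equation}
The two fractions will produce rotations that add up when \(x_n>0\) and cancel when \(x_n<0\).

The field \(X\) is regular. Indeed, \(\theta_j(s)/(2\pi)\), \(\delta_1\) and \(\delta_2^2\) are regular, and
\[
\frac{Wf_j}{f_j^2+\delta_i^2}=\frac{\omega^{p_j}\,WF_j-F_j\,W(\omega^{p_j})}{F_j^2+\delta_i^2\,\omega^{2p_j}}
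\]
has a denominator that is positive on \(\R^n\setminus\{0\}\). Together with \eqref{sign} and \eqref{delta}, this formula also gives
\begin{equation}\label{far}
C_j=O(\eps)\quad\hbox{over }\RP^m\setminus\{f_j<\gamma\}.
\end{equation}

\subsection{Comparison with the model}

\begin{lem}\label{compare}
There is a diffeomorphism \(\Psi\) of \(S^m\times\R\), isotopic to the identity and preserving \(s\), such that \(\Psi_*X=\mathcal V+O(\eps)\).
\end{lem}

\begin{proof}
Over the complement of \(\bigcup B_j'\), let \(\Psi\) be the identity. There \(\mathcal V=V\), and the estimate follows from \eqref{far}.

Now fix a hemisphere \(\sigma=\pm1\) and a set \(B_j'\), and drop the index \(j\). Let \(\kappa\) be a smooth function of \(f\) equal to one for \(f\leq\gamma\) and to zero for \(f\geq3\gamma/2\). With \(\arccot\) taking values in \((0,\pi)\), define
\[
a(f,s):=\kappa(f)\,\frac{\theta(s)}{2\pi}\Big(\arccot\frac f{\delta_1}+\sigma\arccot\frac f{\delta_2}\Big),\qquad
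\Psi(y,s):=\big(g_{-a}(y),s\big).
\]
The rotations preserve \(f\) and \(s\), and hence \(a\). So \(\Psi\) is a diffeomorphism, with inverse given by \(g_a\). Replacing \(a\) by \(\tau a\) gives an isotopy to the identity. The chain rule yields
\begin{equation}\label{chain}
D\Psi(X)=Dg_{-t}\big(X-(Xa)Z\big)\big|_{t=a}.
\end{equation}
The maps \(Dg_t\) are uniformly bounded.

We collect the estimates on \(a\). For \(f\leq\gamma\),
\[
\p_fa=-\frac{\theta}{2\pi}\Big(\frac{\delta_1}{f^2+\delta_1^2}+\frac{\sigma\delta_2}{f^2+\delta_2^2}\Big).
\]
For \(\gamma\leq f\leq2\gamma\), we have \(\p_fa=O(\eps)\) by \eqref{delta} and the inequality \(\arccot(f/\delta)\leq\delta/f\). Moreover, \(\theta\delta_if^2/(f^2+\delta_i^2)=O(\eps)\). Thus \eqref{H}, \eqref{sign} and \eqref{far} give
\begin{equation}\label{af}
f^2\p_fa=O(\eps),\qquad HC=\p_fa\;Wf+O(\eps)\qquad\hbox{over }B' .
\end{equation}
The derivative of \(\arccot(f/\delta)\) with respect to \(\log\delta\) is \(f\delta/(f^2+\delta^2)\). It is always bounded, and it is \(O(\delta)\) for \(|f|\geq\gamma\). By \eqref{delta}, \(\p_sa=O(1)\) everywhere, and
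\begin{equation}\label{inside}
a=\frac{1+\sigma}2\,\theta(s)+O(\eps),\qquad\p_sa=\frac{1+\sigma}2\,k+O(\eps)\qquad\hbox{for }f\leq-\gamma .
\end{equation}

Write \(X=W+HCZ+X'\), where \(X'\) collects the terms of the other rotors. Then \(ds(X')=0\), and \(X'=O(\eps f^2)\) by \eqref{H} and \eqref{far}. The first estimate in \eqref{af} gives \(X'a=O(\eps^2)\). Since \(Za=0\),
\[
Xa=\p_fa\;Wf+\p_sa\;ds(W)+O(\eps^2).
\]
By the second estimate in \eqref{af}, the large terms cancel:
\begin{equation}\label{cancel}
X-(Xa)Z=V-\p_sa\;ds(V)\,Z+O(\eps).
\end{equation}

For \(f\geq-\gamma\), the right side is \(\p_1+O(\eps)\) by \eqref{collar}. The rotations preserve \(\p_1\), so \eqref{chain} gives the claim. For \(f\leq-\gamma\), insert \eqref{inside} into \eqref{chain} and \eqref{cancel}. The fields \((g_{-t})_*V\) and \((g_{-t})_*(ds(V)Z)\) are uniformly Lipschitz in \(t\). Hence, up to \(O(\eps)\), the field \(\Psi_*X\) equals \((V-k\,ds(V)Z)^\theta\) when \(\sigma=1\) and \(V\) when \(\sigma=-1\). By \eqref{Vpm}, it equals \(\mathcal V\) up to \(O(\eps)\) in both cases.
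\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put \(\Lambda:=\mathcal L\circ\Psi\). The form \(d\mathcal L\) is bounded. By \eqref{margin} and Lemma \ref{compare}, we can fix \(\eps\) so small that \(d\Lambda(X)<0\) everywhere. The difference \(\Lambda-s\) is bounded, which gives the limits in part II. The level sets of \(\Lambda\) are isotopic to those of \(\mathcal L\), which proves part III.

Let \(q\) be a common denominator of the components of \(X\), with no zero off the origin. We rescale time and take \(P\) to be a positive integer multiple of \(|x|^2q^2X\) with integer coefficients. Then part I holds and \(d\Lambda(P)<0\). Finally, \(e^\Lambda\), extended by zero at the origin, is a continuous, proper and positive definite strict Lyapunov function. Hence the origin is globally asymptotically stable.
\end{proof}

\section{Homotopy spheres and Schoenflies balls}\label{sec6}

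We use three known results.
\begin{itemize}
\item[(T1)] Every smooth homotopy four-sphere is diffeomorphic to a regular level set of a smooth function on \(S^5\) with exactly two critical points \cite[Theorem 2]{Hirsch}.
\item[(T2)] If \(N_1\) and \(N_2\) are closed connected manifolds and \(N_1\times\R\) is diffeomorphic to \(N_2\times\R\), then \(N_1\times S^1\) is diffeomorphic to \(N_2\times S^1\); see \cite[Proposition 3.3]{HJ}.
\item[(T3)] Every smoothly embedded nonseparating three-sphere in \(S^3\times S^1\) is a fibre of a smooth bundle \(S^3\times S^1\to S^1\) \cite[Theorem 3.13]{BG}.
\end{itemize}
A submersion \(S^m\times\T\to\T\) with connected fibres induces an isomorphism of fundamental groups. Up to a reflection of the target, it is therefore a fibration in the sense of section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let \(\Sigma\) be a smooth homotopy four-sphere. By (T1), \(\Sigma\times\R\) is diffeomorphic to the complement of two points in \(S^5\), that is, to \(S^4\times\R\). By (T2), \(S^4\times\T\) is diffeomorphic to \(\Sigma\times\T\). The projection of the latter gives a fibration whose lifted fibres are diffeomorphic to \(\Sigma\). Apply Theorem \ref{main} with \(n=5\). The set \(\{\Lambda\leq0\}\cup\{0\}\) is a trapping domain with boundary diffeomorphic to \(\Sigma\).
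\end{proof}

\begin{proof}[Proof of Corollary \ref{CorA}]
Sections are homotopy spheres, and property (L) holds exactly when the section is standard. Hence I implies II. Clearly II implies III. Theorem \ref{ThmA} shows that III implies I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We pass to a fibration as in \cite[Section 1]{Gabai}. By stereographic projection, assume that \(\Delta\subset\R^4\) and \(0\in\Int\Delta\). The sphere \(\p\Delta\) separates the ends of \(S^3\times\R\). After a radial isotopy it lies in \(S^3\times(0,2\pi)\), and so it projects to an embedded nonseparating sphere in \(S^3\times\T\). By (T3), it is a lifted fibre.

Apply Theorem \ref{main} with \(n=4\). By isotopy extension, every trapping domain \(\{\Lambda\leq c\}\cup\{0\}\) is diffeomorphic to \(\Delta\). These domains shrink to the origin as \(c\to-\infty\).

The system \(\dot x=P(x)\), \(\dot z=-z\) on \(\R^5\) is globally asymptotically stable and has the required linear part. The hyperplane \(z=0\) is a center manifold. For a sink in \(\R^5\) with exactly one contracting direction, the section is the double of any sufficiently small trapping domain in the center manifold \cite[Theorem 2.1]{Gasanov}. In our case this is the double of \(\Delta\).
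\end{proof}

\begin{rem}
By \cite[Theorem 2.1]{Gasanov}, the section of a smooth sink in \(\R^5\) is standard if the stable subspace has dimension at least two. It is the double of a Schoenflies ball if this dimension is one, and a homotopy four-sphere if it is zero. Theorems \ref{ThmA} and \ref{ThmB} thus show that, for each dimension of the stable subspace, polynomial sinks have exactly the same sections as smooth sinks. Our examples have zero linear part in the center directions. We do not address linear parts having both zero and nonzero imaginary eigenvalues, and the construction gives no bound on the degree.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} R. Budney and D. Gabai, Knotted 3-balls in \(S^4\), arXiv:1912.09029.

\bibitem{Cond} Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids, preprint, arXiv:2612.09805.

\bibitem{Gabai} D. Gabai, 3-spheres in the 4-sphere and pseudo-isotopies of \(S^1\times S^3\), arXiv:2212.02004.

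\bibitem{Gasanov} M. V. Gasanov, Spectral classification and smooth linearization of five-dimensional sinks away from equilibrium, arXiv:2612.25643.

\bibitem{Gasanov2} M. V. Gasanov, Converse Lyapunov theorems for planar singularities and two oscillatory modes, arXiv:2612.28914.

\bibitem{GSW} L. Gr\"une, E. D. Sontag and F. R. Wirth, Asymptotic stability equals exponential stability, and ISS equals finite energy gain---if you twist your eyes, {\it Systems Control Lett.} {\bf 38} (1999), 127--134.

\bibitem{HJ} J.-C. Hausmann and B. Jahren, A simplification problem in manifold theory, arXiv:1802.03186.

\bibitem{Hirsch} M. W. Hirsch, On homotopy spheres of low dimension, in {\it Differential and Combinatorial Topology}, Princeton Univ. Press, 1965, 199--204.

\bibitem{KS} M. D. Kvalheim and E. D. Sontag, Global linearization of asymptotically stable systems without hyperbolicity, arXiv:2502.07708.

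\bibitem{Nash} J. Nash, \(C^1\) isometric imbeddings, {\it Ann. of Math.} {\bf 60} (1954), 383--396.

\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock, {\it Averaging Methods in Nonlinear Dynamical Systems}, second edition, Springer, 2007.

\bibitem{SL} H. J. Sussmann and W. Liu, Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories, {\it Proc. 30th IEEE Conference on Decision and Control} (1991), 437--442.

\bibitem{Wilson} F. W. Wilson, Jr., The structure of the level surfaces of a Lyapunov function, {\it J. Differential Equations} {\bf 3} (1967), 323--329.

\end{thebibliography}

\end{document}
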